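\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{const}{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Classification of Flexible Polyhedra\\ with Seven Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all polyhedra with seven vertices and triangular faces that can
flex so that every dihedral angle changes. They are pentagonal bipyramids of
six types, and we parametrize each type explicitly. Three types come from
pentagons circumscribed about an ellipse. Two further types, the largest ones,
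are related to the Regge symmetry of tetrahedra. The last type contains the
bipyramid behind the smallest embedded flexible polyhedron. The classification
carries over to hyperbolic space.
\end{abstract}

\section{Introduction}

The flexible octahedra were classified by Bricard \cite{Br} in 1897. Many other
flexible polyhedra have been constructed since then (see
\cite{Co77,AC,Ne,GGLS,At}), but the classification has remained open in the
next case, that of seven vertices. The essential polyhedron here is the
pentagonal bipyramid. Alexandrov and Connelly \cite{AC} looked for a
non-trivial flexible one without success. Gallet, Grasegger, Legersk\'y and
Schicho \cite{GGLS} obtained examples by gluing two octahedra, following Nelson
\cite{Ne}, and derived from them an embedded flexible polyhedron with the
minimal number of eight vertices. Their attempt at a full classification gave
only partial results, and they proved instead that a motion has one of two
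possible Galois groups.

We solve the classification problem for seven vertices. The flexes in which all
dihedral angles change form six types, depending on $5,5,4,6,6$ and $5$
parameters (Theorem~\ref{main}). The two types with six parameters seem to be
new. We give an example with integer edge lengths that cannot be obtained by
gluing two octahedra.

The basic invariant is the \emph{caustic} of an equator edge, an ellipse which
touches the line of the edge when the two adjacent faces are folded together.
It provides two coordinates for each end of the edge, and flexibility becomes a
system of linear congruences for these coordinates. This criterion is a real
form of Connelly's conditions for flexible bipyramids \cite{Co74}; see also
\cite[Section~2]{AC}. For the pentagon we find all solutions and show that they
are realized. If there is one caustic, we get types 1, 2 and 3. If there are
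two, we get types 4, 5 and 6.

\paragraph{Structure of the paper}
Section~\ref{caustic} introduces the caustic and proves the criterion for
arbitrary bipyramids. Section~\ref{class} gives the classification, a
construction and an example, and the extension to hyperbolic space.

\section{The Caustic}\label{caustic}

A \emph{polyhedron} is a triangulated closed connected surface, together with a
map of its vertices to $\R^3$ under which no face is collinear.
Self-intersections are allowed. A \emph{flex} is a real analytic one-parameter
family of polyhedra with constant edge lengths. (By the curve selection lemma,
a polyhedron that flexes continuously also flexes analytically.) It is
\emph{proper} if no dihedral angle is constant. A flex is determined by any of
its arcs, so we freely shorten the parameter interval. We classify up to
isometries, reparametrization and renumbering of vertices.

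A \emph{bipyramid} has an equator $p_0,\dots,p_{n-1}$ with oriented edges
$e_j=p_jp_{j+1}$, indices modulo $n\ge4$, and two poles $N,S$ joined to all
$p_j$. We set
\[
 \rho=|NS|,\quad x=\rho^2,\quad
 \sigma(p)=|Np|+|Sp|,\quad \tau(p)=|Np|-|Sp|,
\]
and $\sigma_j=\sigma(p_j)$, $\tau_j=\tau(p_j)$. For $\rho>0$, we use
cylindrical coordinates $(r,\varphi,h)$ around the line $NS$, centered at the
midpoint of the poles. Then
\begin{equation}\label{cyl}
 h=\frac{\sigma\tau}{2\rho},\qquad
 r^2=\frac{(\sigma^2-x)(x-\tau^2)}{4x}.
\end{equation}

Let $\ell$ be a line containing neither pole. When $S$ rotates around $\ell$,
its distance from $N$ has a minimum $A\ge0$ and a maximum $B>A$. At the
minimum, the poles lie in one half-plane bounded by $\ell$, and $\ell$ touches
the ellipse with foci $N,S$ and major axis $B$. We call $(A,B)$ the
\emph{caustic} of $\ell$. The line is skew to $NS$ if and only if $A<\rho<B$.

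The caustic of an equator edge is that of its line. It is constant during a
flex. A position of a bipyramid is \emph{regular} if all equator edges are skew
to $NS$. If $\rho$ is not constant during a flex, then every position with
$\rho$ in the interior of its range is regular, and we restrict the flex to an
arc of such positions.

For a given caustic, we use the Jacobi functions with modulus $k=A/B$,
complementary modulus $k'=\sqrt{1-k^2}$ and quarter period $K$. We put
\[
 u(s)=B\,\frac{\dn s}{\cn s},\qquad v(s)=A\,\frac{\cn s}{\dn s},\qquad
 Y=\sqrt{x(x-A^2)(B^2-x)}.
\]
The functions $u,v$ are even, and $v(s+2K)=-v(s)$. On $(0,K)$ we have $u'>0$,
and $u$ runs from $B$ to $\infty$. If $A>0$, then $v'<0$ on $(0,2K)$, and $v$
runs from $A$ to $-A$. Both functions solve
\begin{equation}\label{ode}
 B^2w'^2=(w^2-A^2)(w^2-B^2).
\end{equation}
The first lemma rests on the classical parametrization of the tangents of an
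ellipse.

\begin{lemma}\label{line}
A line $\ell$ skew to $NS$ has a unique parametrization $p(s)$, $-K<s<K$, with
increasing $\varphi$, such that $\sigma=u(s)$ and $\tau=v(s+c)$ for a constant
$c$. If $A>0$, then $c$ is unique modulo $4K$; if $A=0$, we put $c=0$. We have
\begin{equation}\label{speed}
 |p'|=\frac{\sigma^2-\tau^2}{2B},\qquad
 \frac{d\varphi}{ds}=\frac YB\left(\frac1{\sigma^2-x}+\frac1{x-\tau^2}\right).
\end{equation}
Conversely, all such data $A,B,c$ with $A<\rho<B$ belong to a line, which is
unique up to rotation around $NS$.
\end{lemma}

\begin{proof}
Rotating $S$ around $\ell$ does not change $\sigma,\tau$ on $\ell$. So we first
work in a plane with $N=(-A/2,0)$ and $S=(A/2,0)$. The tangents of the ellipse
are the lines $X_1\sn\gamma+X_2\cn\gamma/k'=B/2$. By the identity
$\cn s=\cn\gamma\cn(s+\gamma)+\dn s\sn\gamma\sn(s+\gamma)$, such a tangent
contains
\[
 p(s)=\frac{B}{2\cn s}\bigl(\dn s\,\sn(s+\gamma),\ k'\cn(s+\gamma)\bigr).
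\]
Let $c=\gamma-K$ and $w=A\sn(s+\gamma)=v(s+c)$. Then $4|p|^2=u^2+w^2-A^2$ and
$2AX_1=uw$. Hence the distances of $p$ from the poles are $(u\pm w)/2$, that
is, $\sigma=u$ and $\tau=w$. For $A>0$, the line element in elliptic
coordinates and (\ref{ode}) give
\[
 4|p'|^2=(\sigma^2-\tau^2)
 \left(\frac{\sigma'^2}{\sigma^2-A^2}+\frac{\tau'^2}{A^2-\tau^2}\right)
 =\frac{(\sigma^2-\tau^2)^2}{B^2}.
\]
For $A=0$ we may take $\gamma=K$. Then $p(s)=\frac B2(1,-\tan s)$, and the
formula for $|p'|$ holds as well. The speed is positive and $\sigma\to\infty$
for $s\to\pm K$, so $p$ covers $\ell$ once. Replacing $(s,c)$ by $(-s,-c)$
reverses the direction. The uniqueness statements for $p$ and $c$ follow from
the monotonicity of $u$ and $v$.

Now we return to space. Let $d_N,d_S$ be the distances of the poles from
$\ell$, and let $\psi$ be the dihedral angle between them at $\ell$. Then
$x=(A^2+B^2)/2-2d_Nd_S\cos\psi$ and $B^2-A^2=4d_Nd_S$, so
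$2d_Nd_S|\sin\psi|=Y/\rho$. We compute in two ways six times the volume of the
tetrahedron spanned by $N$, $S$ and a unit segment of $\ell$:
\[
 d_Nd_S|\sin\psi|=\frac{\rho r^2}{|p'|}\,\frac{d\varphi}{ds}.
\]
With (\ref{cyl}), this gives the second formula in (\ref{speed}).

For the converse, take the tangent with $\gamma=c+K$ and rotate $S$ around it
until $|NS|=\rho$. By (\ref{cyl}) and (\ref{speed}), the data determine $r$,
$h$ and $d\varphi/ds$.
\end{proof}

Consider an edge from $p(s_1)$ to $p(s_2)$ on such a line. We give its initial
end the \emph{coordinates} $(\xi,\eta)=(-s_1,-s_1-c)$ and its terminal end the
coordinates $(\xi',\eta')=(s_2,s_2+c)$, both in $(-K,K)\times\R/4K\Z$. At an
end with coordinates $(\xi,\eta)$ we have $\sigma=u(\xi)$ and $\tau=v(\eta)$.
The number $\lambda=\xi+\xi'$ is the \emph{span} of the edge. Throughout, the
symbol $\equiv$ denotes congruence modulo $2K$, while equations between
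$\eta$-coordinates are read modulo $4K$. Since $0<|\lambda|<2K$, we have
\begin{equation}\label{edge}
 \eta+\eta'=\xi+\xi'\not\equiv0.
\end{equation}
If $A=0$, then $\eta=\xi$ at each end. With this convention, any coordinates
satisfying (\ref{edge}) define an edge for every $\rho\in(A,B)$. It is unique
up to rotation around $NS$, and its length does not depend on $\rho$. Along a
flex in regular positions, all coordinates are constant.

A \emph{class} is the set of all equator edges with a given caustic. A set of
edges with a common caustic is \emph{balanced} if their ends can be split into
pairs with $\xi+\xi^*\equiv0$, and also into pairs with $\eta+\eta^*\equiv0$.
The two pairings may differ. By (\ref{edge}), the two ends of one edge are
never paired, and the sums over all ends of a balanced set satisfy
\begin{equation}\label{sum}
 \sum\xi=0\ \text{ in }\R,\qquad \sum\eta=0\ \text{ in }\R/4K\Z.
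\end{equation}

\begin{theorem}\label{crit}
A bipyramid in regular position lies on a flex with non-constant $\rho$ if and
only if every class is balanced.
\end{theorem}

In essence this is due to Connelly, who works on the non-singular cubic
$y^2=x(x-A^2)(x-B^2)$; see conditions (A)--(C) in \cite[Section~2]{AC}. We also
need the case $A=0$ and the signs of the $\tau_j$, so we give a direct proof.
It uses the following lemma.

Let $\theta(x)\in(-\pi,\pi)$ be the increment of $\varphi$ along an edge with
fixed coordinates; for $e_j$ we write $\theta_j$. Let $L$ be the length of the
edge, taken with the sign of $\theta$. We choose real representatives with
$\eta+\eta'=\lambda$. By (\ref{speed}), summing over the two ends,
\begin{equation}\label{theta}
\begin{aligned}
 \theta&=\frac YB\sum\left(\int_0^\xi\frac{ds}{u^2-x}
        -\int_0^\eta\frac{ds}{v^2-x}\right),\\
 L&=\frac1{2B}\sum\left(\int_0^\xi u^2\,ds-\int_0^\eta v^2\,ds\right).
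\end{aligned}
\end{equation}

\begin{lemma}\label{deriv}
With the sum taken over the two ends, we have
\[
 Y\frac{d\theta}{dx}=\frac B2\sum\left(\frac{u(\xi)u'(\xi)}{u(\xi)^2-x}
 -\frac{v(\eta)v'(\eta)}{v(\eta)^2-x}\right)-L.
\]
\end{lemma}

\begin{proof}
Let $f(t)=t(t-A^2)(t-B^2)$, so that $Y^2=-f(x)$, and let $q$ be $u^2$ or $v^2$.
By (\ref{ode}), $B^2q'^2=4f(q)$ and $B^2q''=2f'(q)$. Therefore
\begin{align*}
 Y\frac{\partial}{\partial x}\frac{Y}{q-x}
   &=-\frac{f'(x)}{2(q-x)}-\frac{f(x)}{(q-x)^2},\\
 \frac{B^2}4\frac{\partial}{\partial s}\frac{q'}{q-x}
   &=\frac{f'(q)}{2(q-x)}-\frac{f(q)}{(q-x)^2}.
\end{align*}
Expanding the cubic $f$ at $x$, we see that the second expression exceeds the
first by $(q-x)/2$. We insert this into the derivative of (\ref{theta}) and use
$q'(0)=0$. The terms $(q-x)/2$ contribute $-L$, because
$\xi+\xi'=\eta+\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
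During a flex, $\sum\theta_j\in2\pi\Z$ is constant. If $x$ varies, then
Lemma~\ref{deriv} gives an identity $\sum_C\Phi_C/Y_C=0$. Here $C$ runs over
the classes, and $\Phi_C\in\R(x)$ is the sum of the right-hand sides in the
lemma over the edges of $C$. For different classes, $Y_C^2/Y_{C'}^2$ has a
simple zero, so it is not a square. Square roots from different square classes
are linearly independent over $\R(x)$. Hence $\Phi_C=0$ for every $C$.

Fix a class. The ends with $\xi\ne0$ give poles in $(B^2,\infty)$. If $A>0$,
the ends with $\eta\not\equiv0,K$ give poles in $(0,A^2)$. The remaining
fractions in Lemma~\ref{deriv} are zero. Two values of a coordinate give the
same pole exactly if they agree up to sign modulo $2K$, and opposite values
give opposite nonzero residues. So each of these values occurs, modulo $2K$, as
often as its negative. The number of ends is even, hence the $\xi$-coordinates
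can be paired. This settles the case $A=0$, and it implies (\ref{sum}). By
(\ref{sum}), the number of ends with $\eta\equiv K$ is even. Then so is the
number with $\eta\equiv0$, and the $\eta$-coordinates can be paired too.

Conversely, consider a balanced class and add the first formula in
(\ref{theta}) over its edges. The integrals up to $\xi$ are odd in $\xi$, so
they cancel. The integral up to $\eta$ is a constant multiple of $\eta$ plus an
odd $2K$-periodic function. The periodic parts cancel in pairs, and the real
representatives $\eta$ add up to $\sum\lambda=0$. So, if all classes are
balanced, then $\sum\theta_j=0$ whenever $\max A<\rho<\min B$. The equator
closes for all these $\rho$.
\end{proof}

\begin{remark}\label{build}
The last paragraph does not need an initial closed position. Any cyclic list of
caustics and coordinates satisfying (\ref{edge}) defines a flex, provided that
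$\sigma$ and $\tau$ agree at each vertex, $\max A<\min B$, and all classes are
balanced.
\end{remark}

An equator vertex is \emph{inner} if its two edges have the same caustic. The
coordinates of the two ends at an inner vertex satisfy $\xi^*=\pm\xi$ and
$\eta^*=\pm\eta$. We call $\xi$ \emph{repeated} if $\xi^*\ne-\xi$, and $\eta$
repeated if $\eta^*\ne-\eta$ in $\R/4K\Z$. A repeated coordinate has the same
value at both ends, and this value is $\not\equiv0$. The vertex gets the
\emph{label} $E$ if only $\xi$ is repeated, $H$ if only $\eta$ is repeated, and
$D$ if both are repeated.

\begin{lemma}\label{proper}
A flex of a bipyramid is proper if and only if $\rho$ is not constant and every
inner vertex has a repeated coordinate.
\end{lemma}

\begin{proof}
The dihedral angle at $e_j$ is constant exactly if $\rho$ is. Assume that
$\rho$ varies. The angle at $Np_j$ or $Sp_j$ is constant exactly if
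$|p_{j-1}p_{j+1}|$ is. This happens exactly if $p_{j-1},p_j,p_{j+1}$ stay
collinear, because a rigid non-collinear triangle would fix both poles. If the
lines of $e_{j-1}$ and $e_j$ coincide, then $p_j$ is inner and both coordinates
are opposite. Conversely, if this holds, then by Lemma~\ref{line} the two lines
differ by a rotation around $NS$ which fixes $p_j$. So they coincide.
\end{proof}

\begin{lemma}\label{pair}
Let $e$ be an edge skew to $NS$, with values $(\sigma,\tau)$ and
$(\sigma',\tau')$ at its ends. If $\{e,e^*\}$ is balanced, then $e^*$ has the
same length as $e$ and the opposite angle $\theta$. The values at its ends
arise by permuting $\sigma,\sigma'$, permuting $\tau,\tau'$, and possibly
changing the signs of both $\tau$ and $\tau'$. Every such choice of values is
attained by an edge $e^*$ such that $\{e,e^*\}$ is balanced.
\end{lemma}

\begin{proof}
Each end of $e$ must be paired with an end of $e^*$. So the set is balanced if
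and only if $e^*$ has the $\xi$-coordinates $-\xi,-\xi'$ and the
$\eta$-coordinates $-\eta+\delta,-\eta'-\delta'$, each in some order, with
$\delta,\delta'\in\{0,2K\}$. For $A>0$, these coordinates define an edge
exactly if $\delta=\delta'$, by (\ref{edge}). For $A=0$ all values of $\tau$
vanish, and only the order of the $\xi$-coordinates is to be chosen. The
statements on length and angle follow from (\ref{theta}).
\end{proof}

If only one of the two pairs of values is swapped, then the tetrahedra spanned
by $NS$ with $e$ and with $e^*$ are related by a Regge symmetry. The connection
of this symmetry with confocal conics is explained by Akopyan and Izmestiev
\cite{AI}.

\section{Classification}\label{class}

We proceed in four steps. We begin by reducing the problem to pentagonal
bipyramids with one or two caustics. Then we solve these two cases in turn.
Finally, we transfer the result to hyperbolic space.

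\subsection{The Number of Caustics}

\begin{proposition}\label{comb}
A polyhedron with seven vertices and a proper flex is a pentagonal bipyramid.
\end{proposition}

\begin{proof}
The two vertices opposite to an edge cannot be adjacent, or else the dihedral
angle at this edge is constant. Hence no vertex has degree $3$, and a vertex of
degree $d\ge5$ forces $d$ non-adjacent pairs in its link. A surface with seven
vertices and Euler characteristic $\chi$ has $21-3\chi$ edges and $3\chi$
non-adjacent pairs. If $\chi\le1$, then some vertex has degree $6$, which is
impossible with at most three such pairs. So the surface is a sphere, with six
non-adjacent pairs.

If a vertex had degree $6$, the three long diagonals of its link would be
edges, and the graph would contain $K_{3,3}$. So all degrees are $4$ or $5$.
Their sum is $30$, hence some vertex $N$ has degree $5$. The six non-adjacent
pairs are the five diagonals of its link and the pair $N,S$, where $S$ is the
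seventh vertex. This is the bipyramid.
\end{proof}

From now on, we consider a proper flex of a pentagonal bipyramid. The two cases
of the next lemma correspond to the two Galois groups in \cite{GGLS}.

\begin{lemma}\label{two}
Either there is only one class, or, after renumbering, the classes are
$\{e_4,e_0,e_2\}$ and $\{e_1,e_3\}$.
\end{lemma}

\begin{proof}
A single edge is never balanced. So we only have to exclude the classes
$\{e_1,e_2\}$ and $\{e_3,e_4,e_0\}$. In this case, Lemma~\ref{pair} gives
$\sigma_1=\sigma_3$ and $\tau_1^2=\tau_3^2$. We identify $p_1$ with $p_3$ and
regard the second class as a triangle. At each corner, the two values of a
coordinate agree up to sign modulo $2K$.

We claim that they are opposite modulo $2K$. Otherwise, both values at some
corner are $\equiv z$, with $z\not\equiv-z$. Since $-z$ occurs as often as $z$,
there is another corner where both values are $\equiv-z$. The edge between
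these two corners contradicts (\ref{edge}).

By Lemma~\ref{proper}, the inner vertices $p_4$ and $p_0$ have a repeated
coordinate. By the claim, it can only be $\eta\equiv K$. Then $e_4$ contradicts
(\ref{edge}).
\end{proof}

The tables below list coordinates modulo $2K$ in terms of real parameters
$a,b,t$. We call parameter values \emph{admissible} if no $\xi_j$ is
$\equiv K$, no span is $\equiv0$, and no coordinate that is repeated according
to the labels is $\equiv0$. In every type, almost all values are admissible.

\subsection{Bipyramids with One Caustic}

Let $(\xi_j,\eta_j)$ be the coordinates of $e_{j-1}$ at $p_j$, and put
$c_j=\eta_j-\xi_j$. If $p_j$ has the label $E$, $H$ or $D$, then the
coordinates of $e_j$ at $p_j$ are $(\xi_j,-\eta_j)$, $(-\xi_j,\eta_j)$ or
$(\xi_j,\eta_j)$, respectively. The equation in (\ref{edge}) for $e_j$ becomes
\begin{equation}\label{rec}
 c_{j+1}=\xi_j+\eta_j\ \ (E),\qquad
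 c_{j+1}=-\xi_j-\eta_j\ \ (H),\qquad
 c_{j+1}=-c_j\ \ (D).
\end{equation}

\begin{theorem}\label{onec}
A proper flex with one caustic has $A>0$. After renumbering, it is of one of
the following types, with admissible parameters.

\medskip\noindent\textbf{Type 1.}
\[
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 \text{label}&D&E&H&E&E\\
 \xi_j&a&b&-a-2b&-a&-b\\
 \eta_j&t&a+b-t&-t&2b+t&b+t-a\\
 \text{span of }e_j&a+b&-a-b&2b&-a-b&a-b
\end{array}
\]
\textbf{Type 2.} As type 1, with $\xi,\eta$ interchanged and $E,H$
interchanged.

\medskip\noindent\textbf{Type 3.}
\[
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 \text{label}&H&D&E&D&D\\
 \xi_j&a-2b&-a&2b-a&a&a-2b\\
 \eta_j&-b&3b-2a&-b&b&2a-3b\\
 \text{span of }e_j&2b-2a&2b-2a&2b&2a-2b&2a-4b
\end{array}
\]
Conversely, any $0<A<B$ and any admissible parameters define a proper flex for
$A<\rho<B$. It is unique up to interchanging the poles.
\end{theorem}

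\begin{proof}
Let $V_\xi$ and $V_\eta$ be the sets of indices at which $\xi$, respectively
$\eta$, is repeated. By Lemma~\ref{proper}, they cover all five indices. At a
vertex outside $V_\xi$ the two values of $\xi$ cancel. Since the class is
balanced, $V_\xi$ splits into pairs with $\xi_i+\xi_j\equiv0$. The same
argument applies to the indices in $V_\eta$ with $\eta_j\not\equiv K$. By
(\ref{sum}), we have $\sum_{j\in V_\eta}\eta_j\equiv0$, so the number of
remaining indices in $V_\eta$ is even. Thus $V_\eta$ splits into pairs with
$\eta_i+\eta_j\equiv0$. By (\ref{edge}), paired vertices are not adjacent
(compare Mikhalev's necessary condition \cite{Mi}).

Both sets have even size, so one has four elements and the other has two or
four. They are different, which excludes $A=0$. Four vertices of a pentagon are
consecutive, and their only permitted pairing joins the first to the third and
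the second to the fourth. This leaves three cases.

Case I: one set has two elements. The congruences (\ref{rec}) are symmetric
under interchanging $\xi,\eta$ and $E,H$, so let this set be $V_\eta$. The
vertex outside $V_\xi$ has label $H$, and it is paired with a non-adjacent
vertex of label $D$. We may assume that the labels are $(D,E,H,E,E)$. The
pairings say $\xi_3\equiv-\xi_0$, $\xi_4\equiv-\xi_1$ and
$\eta_2\equiv-\eta_0$. Put $a=\xi_0$, $b=\xi_1$, $t=\eta_0$. Then (\ref{rec})
gives $\eta_1,\xi_2,\eta_3,\eta_4$ in turn, and we obtain type~1. The symmetric
case gives type~2.

Case II: both sets have four elements, and the vertices with labels $H$ and $E$
are not adjacent. We may assume that the labels are $(H,D,E,D,D)$. The pairings
say
\[
 \xi_1\equiv-\xi_3,\quad \xi_2\equiv-\xi_4,\quad
 \eta_0\equiv-\eta_3,\quad \eta_4\equiv-\eta_1.
\]
Put $a=\xi_3$, $b=\eta_3$. By (\ref{rec}), $c_0=-c_4=c_3=b-a$. Hence
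$\xi_0\equiv a-2b$, $c_1\equiv3b-a$ and $\eta_1\equiv3b-2a$. Next,
$\xi_4\equiv\eta_4-c_4\equiv a-2b$ and $\eta_2\equiv\xi_2-c_1\equiv-b$. This is
type~3.

Case III: both sets have four elements, and these two vertices are adjacent. We
may assume that the labels are $(H,E,D,D,D)$. The pairings say
\[
 \xi_1\equiv-\xi_3,\quad \xi_4\equiv-\xi_2,\quad
 \eta_0\equiv-\eta_3,\quad \eta_4\equiv-\eta_2.
\]
So $c_4\equiv-c_2$, while (\ref{rec}) gives $c_0=-c_4=c_3=-c_2$. Therefore
$2c_3\equiv0$, and
$\xi_0\equiv-\eta_3-c_3\equiv-\xi_3-2c_3\equiv\xi_1$. The span $\xi_1-\xi_0$ of
$e_0$ vanishes, so this case does not occur.

For the converse, we take the $\xi_j$ in $(-K,K)$. The tables satisfy
(\ref{edge}) modulo $2K$, and the five edges are balanced. We choose one of the
two lifts of $\eta_0$ to $\R/4K\Z$, and we lift $\eta_1,\dots,\eta_4$ so that
(\ref{edge}) holds modulo $4K$ for $e_0,\dots,e_3$. The sum of all ten
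$\xi$-coordinates is $0$. The sum of all ten $\eta$-coordinates is
$2\sum_{j\in V_\eta}\eta_j$, which is $0$ modulo $4K$. So (\ref{edge}) holds
for $e_4$ as well. Remark~\ref{build} gives a flex, which is proper by
Lemma~\ref{proper}. The other lift changes the signs of all $\tau_j$, which
amounts to interchanging the poles.
\end{proof}

\subsection{Bipyramids with Two Caustics}

Now $A,B,K$ refer to the class $\{e_4,e_0,e_2\}$. For $j=1,\dots,4$, this class
has exactly one end at $p_j$, and we denote its coordinates by
$(\xi_j,\eta_j)$. Let $(\xi_0,\eta_0)$ be the coordinates of $e_4$ at $p_0$,
the only inner vertex.

\begin{theorem}\label{twoc}
A proper flex with two caustics satisfies $|e_3|=|e_1|$ and
$\theta_3=-\theta_1$. It is of one of the following types, with admissible
parameters. In each type, the spans of $e_4,e_0,e_2$ are congruent to $a-b$,
$a+b$, $-2a$.

\medskip\noindent\textbf{Type 4.} The label of $p_0$ is $E$, we have $A>0$, and
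\[
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 \xi_j&a&b&-a&-a&-b\\
 \eta_j&t&a+b+t&b+t-a&-a-b-t&a-b-t
\end{array}
\]
\textbf{Type 5.} As type 4, with label $H$ and with $\xi,\eta$ interchanged.

\medskip\noindent\textbf{Type 6.} The label of $p_0$ is $D$, the $\xi_j$ are as
in type 4, and $\eta_j\equiv\xi_j+\omega$ for all $j$, where
$\omega\in\{0,K\}$. Here $A=0$ is allowed, with $\eta_j=\xi_j$.

\medskip\noindent
Conversely, let such a caustic, admissible parameters and a value
$\rho\in(A,B)$ be given. If $A>0$, choose any lifts of $\eta_0$ and $\eta_2$ to
$\R/4K\Z$. Then every angle $\theta_1$ with $0<|\theta_1|<\pi$ defines a
position of a flexible bipyramid. For all but finitely many angles it has two
caustics, and then its flex is proper and of the given type.
\end{theorem}

\begin{proof}
Lemma~\ref{pair} gives $|e_3|=|e_1|$, $\theta_3=-\theta_1$ and the equalities
of multisets
\begin{equation}\label{multi}
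 \{\sigma_3,\sigma_4\}=\{\sigma_1,\sigma_2\},\qquad
 \{\tau_3,\tau_4\}=\pm\{\tau_1,\tau_2\}.
\end{equation}
Let $z$ stand for $\xi$ or $\eta$. We claim that
\begin{align}
 z_2\equiv z_3\equiv-z_0,\quad z_4\equiv-z_1
   &\qquad\text{if $z$ is repeated at $p_0$,}\label{rep}\\
 z_3\equiv-z_1,\quad z_4\equiv-z_2
   &\qquad\text{otherwise.}\label{unrep}
\end{align}

First, let $z$ be repeated and $z_0\not\equiv K$. Then $-z_0\not\equiv z_0$, so
$-z_0$ occurs at least twice among $z_1,\dots,z_4$. By (\ref{edge}), it is
neither $z_1$ nor $z_4$. Together with (\ref{sum}), this proves (\ref{rep}). If
$A=0$, this argument applies to both coordinates.

In the remaining cases $A>0$, and the two values of $z$ at $p_0$ are opposite
modulo $2K$. We may assume that they are paired with each other. The ends at
$p_2$ and $p_3$ are not paired. So either the congruences (\ref{unrep}) hold,
or $z_1\equiv-z_2$ and $z_4\equiv-z_3$. In the second case, (\ref{multi}) gives
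$z_3\equiv\pm z_2$, and (\ref{edge}) for $e_2$ forces $z_3\equiv z_2$. So the
congruences (\ref{unrep}) hold in any case.

To finish the claim, we exclude that $\eta$ is repeated with $\eta_0\equiv K$.
Then (\ref{sum}) would give $(\eta_1+\eta_3)+(\eta_2+\eta_4)=2K$ modulo $4K$.
By the previous paragraph, one bracket is $0$ and the other is $2K$. Hence
$\tau_3=\varepsilon\tau_1$ and $\tau_4=-\varepsilon\tau_2$ with
$\varepsilon=\pm1$. But $\tau_3\tau_4=\tau_1\tau_2$ by (\ref{multi}), so
$\tau_1=0$ or $\tau_4=0$. This means $\eta_1\equiv K$ or $\eta_4\equiv K$, and
$e_0$ or $e_4$ contradicts (\ref{edge}).

Now let the label be $E$. With $a=\xi_0$ and $b=\xi_1$, (\ref{rep}) gives the
row of the $\xi_j$. With $t=\eta_0$, equation (\ref{edge}) for $e_0$ and $e_4$
gives $\eta_1$ and $\eta_4$, and (\ref{unrep}) gives $\eta_3$ and $\eta_2$.
This is type~4, and the label $H$ leads to type~5 in the same way. If the label
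is $D$, then (\ref{rep}) holds for both coordinates. Equation (\ref{edge}) for
$e_2$ and $e_0$ gives $2\eta_0\equiv2a$ and $\eta_0+\eta_1\equiv a+b$. This is
type~6.

For the converse, we lift $\eta_1,\eta_4,\eta_3$ according to (\ref{edge}). The
set $\{e_4,e_0,e_2\}$ is balanced, so (\ref{sum}) holds. We check
(\ref{multi}). The equality for $\sigma$ is immediate. If $\eta$ is not
repeated, then $\eta_1+\eta_3=\eta_2+\eta_4\in\{0,2K\}$, so
$(\tau_3,\tau_4)=\pm(\tau_1,\tau_2)$. If $\eta$ is repeated, then
$2\eta_0=-2\eta_2$, hence $\eta_1+\eta_4=\eta_2-\eta_3\in\{0,2K\}$, and
$(\tau_4,\tau_3)=\pm(\tau_1,\tau_2)$.

The angle $\theta_1$ determines an edge $e_1$ skew to $NS$. By (\ref{multi})
and Lemma~\ref{pair}, there is an edge $e_3$ with the required values at its
ends such that $\{e_1,e_3\}$ is balanced. Remark~\ref{build} gives a flex. If
$e_1$ has the caustic $(A,B)$, then its coordinates are $(\pm\xi_1,\pm\eta_1)$
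and $(\pm\xi_2,\pm\eta_2)$, which leaves finitely many angles. For all other
angles, $p_0$ is the only inner vertex, and the flex is proper by
Lemma~\ref{proper}.
\end{proof}

\begin{theorem}\label{main}
The proper flexes of polyhedra with seven vertices are exactly the flexes of
pentagonal bipyramids of types 1 to 6. The types are non-empty and disjoint.
Their edge lengths depend on $5,5,4,6,6,5$ parameters, respectively, including
the scale.
\end{theorem}

\begin{proof}
We combine Proposition~\ref{comb}, Lemma~\ref{two} and Theorems~\ref{onec}
and~\ref{twoc}. The types are distinguished by the number of caustics and the
numbers of labels $E,H,D$. The parameters are $A$, $B$, those in the tables,
and, for two caustics, the length $|e_1|$. Up to finitely many choices, they
determine the edge lengths and are determined by them.
\end{proof}

\begin{remark}
Flexes of spheres with seven vertices that are not proper give nothing new. A
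vertex of degree $3$ can be deleted, and the only such sphere without one is
the bipyramid. If $\rho$ is constant, then either $N=S$, or rigid pieces turn
around the line $NS$. Otherwise, three consecutive equator vertices stay
collinear, by the proof of Lemma~\ref{proper}. Deleting the middle one leaves a
flexible octahedron, possibly with degenerate faces.
\end{remark}

\begin{remark}
The embedded polyhedron of \cite{GGLS} comes from a gluing of two
line-symmetric octahedra. Such a gluing has $\sigma_0=\sigma_2=\sigma_3$ and
$\tau_0^2=\tau_2^2=\tau_3^2$. In types 4 and 5, these equations would force a
span to vanish. So the gluings of this kind with two caustics are of type~6.
\end{remark}

Type 4 can be constructed without elliptic functions. We divide a tetrahedron
into two and apply a Regge symmetry to each part.

\begin{const}[Flexible Bipyramid of Type 4]\label{regge}\

I. Choose $N$, $S$ and a line skew to $NS$ on which $\tau$ does not vanish
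identically.

II. Choose distinct points $P,Q,R$ on the line with $\sigma(P)=\sigma(Q)$, and
a sign $\varepsilon=\pm1$.

III. Prescribe the distances from the poles by
\[
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 \sigma_j&\sigma(P)&\sigma(R)&\sigma(P)&\sigma(P)&\sigma(R)\\
 \tau_j&\varepsilon\tau(R)&\varepsilon\tau(Q)&\tau(P)&\tau(Q)&\varepsilon\tau(P)
\end{array}
\]

IV. Give $e_2,e_0,e_4$ the lengths and the angles $\theta$ of the oriented
segments $PQ$, $QR$, $RP$.

V. Choose a general angle $\theta_1$, and set $\theta_3=-\theta_1$.
\end{const}

Indeed, in the notation of Lemma~\ref{line} we can write $P=p(a)$, $Q=p(-a)$
and $R=p(b)$. With $t=-b-c$, we get the table of type~4.

\begin{example}[Flexible Bipyramid of Type 4]\label{ex}
Let $N$ and $S$ have the distances $\sqrt{105}$ and $\sqrt{45}$ from a line,
with feet at the positions $0$ and $10$. Take $P,Q,R$ at the positions
$8,4,16$, and $\varepsilon=1$. Construction~\ref{regge} with $|e_1|=10$ gives
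\[
\begin{array}{c|ccccc}
 j&0&1&2&3&4\\\hline
 |Np_j|&15&15&13&11&17\\
 |Sp_j|&5&13&7&9&11\\
 |p_jp_{j+1}|&12&10&4&10&8
\end{array}
\]
This bipyramid flexes for $|\rho^2-250|<30\sqrt{21}$. At $\rho=16$, for
instance,
\[
 (\theta_0,\dots,\theta_4)\approx
 (74.73^\circ,\ 59.23^\circ,\ -31.23^\circ,\ -59.23^\circ,\ -43.50^\circ).
\]
\end{example}

\begin{remark}
Example~\ref{ex} is not a gluing of two octahedra in the sense of
\cite[Section~2]{GGLS}. Such a gluing provides an index $j$ and a point $q$ on
the line of $e_{j+2}$ such that $p_jp_{j+1}p_{j+2}q$ and $p_jp_{j-1}p_{j-2}q$
are equators of flexing octahedra. One of $p_{j\pm1}$ is not inner, say
$p_{j+1}$. Then the first octahedron has two classes of two edges. If these
consist of opposite edges, Lemma~\ref{pair} gives $\sigma_j=\sigma_{j+2}$ and
$\tau_j^2=\tau_{j+2}^2$, which is false in the example. Otherwise, the two
edges at $p_{j+2}$ form a class. As in the proof of Lemma~\ref{two}, their
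coordinates at $p_{j+2}$ are opposite modulo $2K$. Since $\tau_{j+2}\ne0$,
neither coordinate is repeated. So $p_{j+1},p_{j+2},p_{j+3}$ are collinear,
which is false as well.
\end{remark}

\subsection{Bipyramids in Hyperbolic Space}

The quantities $\rho,\sigma,\tau,\varphi$, regular positions and proper flexes
are defined in hyperbolic space in the same way. To a hyperbolic bipyramid in
regular position, we assign the Euclidean bipyramid with the same angles
$\varphi$ and with
\[
 \hat\rho=\tanh\frac\rho2,\qquad
 \hat\sigma_j=\tanh\frac{\sigma_j}2,\qquad
 \hat\tau_j=\tanh\frac{\tau_j}2.
\]

\begin{theorem}\label{hyp}
This assignment is a bijection between the proper flexes of hyperbolic
bipyramids and the proper flexes of Euclidean bipyramids with all
$\hat\sigma_j<1$. In particular, the proper flexes of hyperbolic polyhedra with
seven vertices are given by the six types of Theorem~\ref{main}.
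\end{theorem}

\begin{proof}
In both geometries, a regular position is described by arbitrary values with
$|\tau_j|<\rho<\sigma_j$ and $\varphi(p_{j+1})-\varphi(p_j)\notin\pi\Z$. So the
assignment is a bijection on regular positions. In the hyperboloid model, put
the poles at $(\cosh\frac\rho2,\mp\sinh\frac\rho2,0,0)$. Let
$\hat x=\hat\rho^2$ and $w=\cosh\frac\sigma2\cosh\frac\tau2$. The point with
the values $\sigma,\tau,\varphi$ is
\[
 w\left(\sqrt{1-\hat x},\ \hat\sigma\hat\tau\sqrt{1/\hat x-1},\
 2\hat r\cos\varphi,\ 2\hat r\sin\varphi\right),
\]
where $\hat r$ is obtained from $\hat\sigma,\hat\tau,\hat x$ by (\ref{cyl}).
For two equator vertices $p_i,p_j$, let
$m=\hat\sigma_i\hat\tau_i\hat\sigma_j\hat\tau_j$ and
\[
 T=4\hat r_i\hat r_j\cos\bigl(\varphi(p_i)-\varphi(p_j)\bigr)+\hat x+m/\hat x.
\]
Their hyperbolic distance $d$ and the Euclidean distance $\hat d$ of their
images satisfy
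\[
 \cosh d=w_iw_j(1+m-T),\qquad
 4\hat d^{\,2}=\hat\sigma_i^2+\hat\tau_i^2+\hat\sigma_j^2+\hat\tau_j^2-2T.
\]
So, when all $\sigma_j,\tau_j$ are fixed, $d$ is constant if and only if
$\hat d$ is constant. Applied to the edges, this shows that flexes correspond
to flexes. Applied to the diagonals $p_{j-1}p_{j+1}$, it shows that properness
is preserved, because $\rho$ varies exactly if $\hat\rho$ does. Finally, the
proof of Proposition~\ref{comb} is valid in hyperbolic space.
\end{proof}

\section{Conclusion}

By a theorem of Maksimov \cite{Ma} (see also \cite{GGLS}), an embedded flexible
sphere with eight vertices is a pentagonal bipyramid in which one face is
replaced by three. Theorem~\ref{main} therefore lists all candidates whose
bipyramid flexes properly. Type~6 does occur. We have not decided whether the
other five types also lead to embedded polyhedra. The classification for eight
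vertices remains open as well: Theorem~\ref{crit} applies to the hexagonal
bipyramid, but not to the snub disphenoid.

\end{document}
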